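\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ddt}{\frac{d}{dt}}
\providecommand{\keywords}[1]{\textbf{Keywords:} #1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\title{Sharp conditions for the global stabilization\\ of a Sterile Insect Technique model by feedback laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which linear feedback laws stabilize the extinction equilibrium of a standard model of the Sterile Insect Technique. One explicit rational function decides global attractivity, global asymptotic stability and global exponential stability, critical cases included, and gives the optimal decay rate.

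This settles two conjectures of Agbo Bidi, Almeida and Coron. The conjecture on releases proportional to the wild males holds exactly under an inequality which is satisfied whenever sterile males do not outlive females. The conjecture on releases proportional to all males is false: extinction is globally attractive, but it can be unstable. For the usual parameter values, no function of the total number of males is stabilizing.

We also prove that an arbitrary continuous function of the number of wild males eliminates the population if and only if it leaves no positive equilibrium. This gives bounded stabilizing laws whose amplitude and decay rate are both arbitrarily close to the best possible.
\end{abstract}

\noindent\keywords{Sterile Insect Technique, Mosquito population control, Output feedback, Global stabilization, Lyapunov function, Saturated control, Homoclinic orbit.}

\section{Introduction}

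The prevention of dengue, Zika and malaria relies largely on reducing the mosquito populations which carry them. Insecticides harm other species and lose their effect as resistance spreads. The Sterile Insect Technique (SIT) avoids both problems: sterilized males are released, and the females which mate with them have no offspring. Since these males are costly to produce, one would like to adjust the releases to the size of the population, by a simple rule which only uses quantities that traps can measure.

Agbo Bidi, Almeida and Coron \cite{AAC} studied this question for the model of \cite{SBD} without Allee effect. They proved global stabilization by a backstepping law, which is unbounded and requires the densities $E$, $M$ and $M_s$ of the aquatic phase, the wild males and the sterile males. They also considered the simpler laws $u=k(M+M_s)$ and $u=\lambda M$. When the closed-loop offspring number is less than one, they proved asymptotic stability inside an invariant set, and conjectured for both laws that it holds in the whole state space (see Conjecture 3.1 and Section 5 of \cite{AAC}).

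Other stabilizing laws are now known. Cristofaro and Rossi \cite{CR} applied backstepping to a reduced model, and Agbo Bidi \cite{Aobs} combined backstepping with an observer. Bliman \cite{Bliman} gave piecewise linear state feedbacks and observer-based output feedbacks (see also \cite{BB}). The work closest to ours is \cite{Alin}, which proves global exponential stability, under sufficient conditions on the gains, for two families of linear laws which both use $E$. Constant releases eliminate the population when they exceed a threshold $U^*$ \cite{ADPV}, and a model-free approach is tested numerically in \cite{JAF}. To our knowledge, the two conjectures have remained open.

Here we give necessary and sufficient conditions. Section \ref{sec:linear} classifies all linear feedback laws (Theorem \ref{th:linear}). Section \ref{sec:total} disproves the conjecture on $k(M+M_s)$ and determines when some function of $M+M_s$ is stabilizing (Theorem \ref{th:total}). Section \ref{sec:wild} settles the conjecture on $\lambda M$ and then treats all continuous functions of $M$ (Theorem \ref{th:wild}). In particular, the backstepping law of \cite{AAC} can be replaced by $\min\{\lambda M,U\}$, for any $U>U^*$. The laws are compared in section \ref{sec:comparison}.

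\begin{remark}
The designs of \cite{AAC,Bliman,Alin}, like the earlier one of \cite{BCDV}, bring the ratio $M_s/M$ above a critical value and keep it there. We only estimate this ratio on average in time. For this we use Lyapunov functions built from logarithms of the densities, in the spirit of the average Lyapunov functions of permanence theory \cite{HS}.
\end{remark}

\section{Mathematical model of the mosquito population}

\subsection{The SIT model}

The state $(E,M,F,M_s)$ lies in $\mathcal D':=[0,+\infty)^4$, where $F$ is the density of females fertilized by wild males. With $u\geq0$ the release rate, the dynamics are
\begin{equation}\label{eq:SIT}
\begin{aligned}
\dot E&=\beta_EF\Big(1-\frac EK\Big)-(\nu_E+\delta_E)E, &\qquad \dot M&=(1-\nu)\nu_EE-\delta_MM,\\
\dot F&=\nu\nu_EE\frac{M}{M+\gamma_sM_s}-\delta_FF, & \dot M_s&=u-\delta_sM_s.
\end{aligned}
\end{equation}
All the parameters are positive:
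\begin{itemize}[itemsep=0pt]
\item $\beta_E$ is the oviposition rate, $\nu_E$ the hatching rate and $K$ the capacity of the breeding sites;
\item $\nu<1$ is the proportion of females at emergence;
\item $\delta_E,\delta_M,\delta_F,\delta_s$ are the death rates, on which we impose no ordering;
\item $\gamma_s$ is the mating competitiveness of the sterile males.
\end{itemize}
We abbreviate
\[
a:=\nu_E+\delta_E,\qquad f:=\delta_F,\qquad m:=\delta_M,\qquad B:=\beta_E\nu\nu_E,
\]
and we always assume that the basic offspring number $\cR_0:=B/(af)$ is larger than $1$. For $u=0$ there is then a persistence equilibrium, with $E^*=K(1-1/\cR_0)$ and $M^*=(1-\nu)\nu_EE^*/m$. Let
\begin{equation}\label{eq:constants}
\lambda^*:=\frac{\delta_s(\cR_0-1)}{\gamma_s},\qquad U^*:=\frac{\lambda^*M^*}{4},\qquad
\rho:=\delta_s\Big(\frac1a+\frac1f\Big)\frac{\cR_0}{\cR_0-1}.
\end{equation}
The number $U^*$ is the threshold for constant releases mentioned above. Note that $\rho>1$ as soon as $\delta_s\geq\delta_F$.

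As in \cite{AAC}, a feedback law is a locally bounded measurable map $u:\mathcal D'\to[0,+\infty)$, and solutions are taken in the sense of Filippov \cite{Filippov}. If $u$ is continuous, a solution is a locally Lipschitz curve in $\mathcal D'$ which satisfies \eqref{eq:SIT} almost everywhere, the fraction $M/(M+\gamma_sM_s)$ taking some value in $[0,1]$ when $M=M_s=0$. Our convergence and stability results are proved for all such curves.

The extinction equilibrium $\zero$ is \emph{stable} if all solutions starting close enough to $\zero$ stay in any prescribed neighborhood of it. It is an \emph{attractor} if all solutions starting near $\zero$ tend to $\zero$, and a \emph{global attractor} if all solutions in $\mathcal D'$ do. It is \emph{(globally) asymptotically stable} if it is stable and a (global) attractor. It is \emph{globally exponentially stable with rate} $\omega>0$ if there is a constant $C$ such that every solution $x$ satisfies
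\begin{equation}\label{eq:exp}
\norm{x(t)}\leq Ce^{-\omega t}\norm{x(0)}\qquad\forall t\geq0.
\end{equation}
We use the maximum norm. The letters $C$ and $c$ denote positive constants which may change from line to line.

\subsection{Reduced variables and growth rates}

Theorems and corollaries are stated in the original variables. In the lemmas and in all the proofs, we measure $E$, $M$ and $F$ in the units $K$, $(1-\nu)\nu_EK/m$ and $aK/\beta_E$, and we denote by $S$ the quantity $\gamma_sM_s$ measured in the same unit as $M$. Then
\begin{equation}\label{eq:red}
\dot E=a\big(F(1-E)-E\big),\qquad \dot M=m(E-M),\qquad \dot F=f(\cR_0pE-F),\qquad p=\frac{M}{M+S},
\end{equation}
and the persistence equilibrium is $E^*=M^*=1-1/\cR_0$, $F^*=\cR_0-1$.

If $E(0)=F(0)=0$, then $E$ and $F$ vanish for all times, $M(t)=M(0)e^{-mt}$, and the convergence and stability estimates claimed below are immediate. Unless otherwise stated we leave these solutions aside, so that $E,M,F>0$ for $t>0$. Let
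\[
g:=\frac{\dot E}{E},\qquad h:=\frac{\dot M}{M},\qquad v:=\frac EM=1+\frac hm,\qquad z:=\frac FE,\qquad w:=z(1-E)=1+\frac ga.
\]
From \eqref{eq:red},
\begin{equation}\label{eq:zv}
\dot z=f\cR_0p-(f+g)z,\qquad \dot v=\frac{\dot h}{m}=v(g-h).
\end{equation}
Differentiating $g=a(w-1)$, we get
\begin{equation}\label{eq:g}
Bp=\dot g+(g+a)(g+f)+r,\qquad\text{where } r:=BpE+aw\frac{\dot E}{1-E}.
\end{equation}
When $E<1$ we have $g>-a$. Hence, by \eqref{eq:zv},
\begin{equation}\label{eq:hinv}
\text{the inequality $h\geq-a$ is preserved as long as $E<1$.}
\end{equation}

\subsection{A priori estimates}\label{sec:apriori}

In this section $x=(E,M,F,S)$, and all that we assume about $p$ and $S\geq 0$ is that, for some fixed $d,C_0>0$,
\begin{equation}\label{eq:Shyp}
0\leq p\leq1,\qquad 0\leq\dot S+dS\leq C_0(E+M+F).
\end{equation}
Let $\mu:=\min\{a,f,m,d\}$, fix $\omega\in[0,\mu)$, and let $N(t):=\max_{0\leq t'\leq t}e^{\omega t'}E(t')$. Since $\dot E\leq-aE$ when $E\geq1$, we have $E(t)\leq1+e^{-at}E(0)$. The variation of constants formula for $M$, $F$ and $S$ gives
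\begin{gather}
e^{\omega t}\norm{x(t)}\leq C\big(\norm{x(0)}+N(t)\big),\label{eq:duhamel}\\
\norm{x(t)}\leq C\big(1+e^{-\omega t}\norm{x(0)}\big),\label{eq:absorb}
\end{gather}
and shows that $x(t)\to\zero$ if $E(t)\to0$. Denote upper limits as $t\to+\infty$ by bars. Since $\dot E=a(1+F)\big(\frac F{1+F}-E\big)$,
\begin{equation}\label{eq:limsup}
\overline M\leq\overline E,\qquad \overline F\leq\cR_0\overline{pE}\leq \cR_0\overline E,\qquad \overline E\leq\frac{\overline F}{1+\overline F},\qquad\text{and therefore}\quad\overline E\leq E^*.
\end{equation}

Given $\vartheta\in(0,1)$, we call a time $t\geq2$ \emph{regular} if $E\leq\vartheta$, $M\leq\vartheta$ and $F\leq\cR_0\vartheta$ on $[t-2,t]$. If $\vartheta>\overline E$, all large times are regular.

\begin{lemma}\label{lem:regular}
There are $C,c>0$, depending only on the parameters and on $\vartheta$, such that for every regular time $t$,
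\[
z+v+|g|+|h|\leq C\quad\text{and}\quad \min\{E,M\}\geq cE(t)\qquad\text{on }[t-1,t].
\]
\end{lemma}

\begin{proof}
If $\dot y\leq C-cy^2$ on $(t_1,t_2]$, then $y(t_2)\leq\sqrt{C/c}+1/(c(t_2-t_1))$, by comparison. On $(t-2,t]$ we have $\dot z\leq f\cR_0+az-a(1-\vartheta)z^2\leq C-cz^2$. So $z$ and $g$ are bounded on $[t-3/2,t]$. There $\dot v=v(g+m-mv)\leq C-cv^2$, so $v$ and $h$ are bounded on $[t-1,t]$. The lower bounds follow from $g\leq C$ and $v\leq C$.
\end{proof}

Each component of $\dot x$ is at most $C\norm x$. Hence we can fix $C_1\geq1$ such that $N(2)<C_1\norm{x(0)}$ for all solutions. We call $t$ a \emph{record time} if
\[
e^{\omega t}E(t)=N(t)\geq C_1\norm{x(0)}.
\]

\begin{lemma}\label{lem:record}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item At a record time, $t>2$, $\norm{x(t)}\leq CE(t)$ and $h(t)\geq-a$.
\item Suppose that there are $\vartheta\in(0,1)$ and $C_2\geq1$ such that, for every solution,
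\begin{equation}\label{eq:records}
e^{\omega t}E(t)\leq C_2e^{\omega t_0}E(t_0)
\end{equation}
whenever $t_0\leq t$ are record times and $\norm x\leq\vartheta$ on $[0,t]$. Then \eqref{eq:exp} holds for all small enough initial data.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims of (i) follow from the choice of $C_1$ and from \eqref{eq:duhamel}. On $[0,t]$, the function $y(t')=e^{\omega t'}M(t')$ satisfies $\dot y\leq mN(t)-(m-\omega)y$ and $y(0)\leq N(t)$. Thus $M(t)\leq mE(t)/(m-\omega)$, that is, $h(t)\geq-\omega\geq -a$.

At the first record time, if there is one, $N=C_1\norm{x(0)}$. So \eqref{eq:records} gives $N\leq C_1C_2\norm{x(0)}$ as long as $\norm x\leq\vartheta$, and \eqref{eq:duhamel} gives \eqref{eq:exp} on the same interval. For small initial data this estimate prevents $\norm x$ from reaching $\vartheta$.
\end{proof}

\section{Global stabilization of the extinction equilibrium}

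\subsection{Linear feedback laws}\label{sec:linear}

The linear laws which are nonnegative on $\mathcal D'$ are
\begin{equation}\label{eq:lin}
u=k_EE+k_MM+k_FF+k_sM_s,\qquad k_E,k_M,k_F,k_s\geq0.
\end{equation}
If $k_s\geq\delta_s$, the nonzero solutions on the $M_s$-axis do not tend to $\zero$. If $k_E=k_M=k_F=0$, the persistence equilibrium remains. We therefore assume that
\begin{equation}\label{eq:nontrivial}
d:=\delta_s-k_s>0,\qquad k_E+k_M+k_F>0.
\end{equation}
For $s>-\mu=-\min\{a,f,m,d\}$, let
\begin{equation}\label{eq:R}
\ell(s):=\gamma_s\Big(k_M+\frac{s+m}{(1-\nu)\nu_E}\Big(k_E+k_F\frac{s+a}{\beta_E}\Big)\Big),\qquad
\cR(s):=\frac{B}{(s+a)(s+f)}\cdot\frac{s+d}{s+d+\ell(s)}.
\end{equation}
The number $\cR(0)$ is the closed-loop offspring number used in \cite{AAC}. One may think of $\cR(s)$ as the discounted offspring number of a small population growing like $e^{st}$. It can exceed $\cR(0)$ for $s>0$, because the stock of sterile males lags behind a growing population. Let
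\begin{equation}\label{eq:sstar}
s^*:=\sup\big(\{-\mu\}\cup\{s>-\mu:\ \cR(s)\geq1\}\big).
\end{equation}
This number is finite, and $\cR(s^*)=1$ if $s^*>-\mu$.

\begin{theorem}\label{th:linear}
Consider \eqref{eq:SIT} with the feedback law \eqref{eq:lin}, and assume \eqref{eq:nontrivial}.
\begin{enumerate}[label=\textbf{(P.\arabic*)}]
\item\label{P1} $\zero$ is a global attractor if and only if $\cR(0)\leq1$.
\item\label{P2} $\zero$ is globally asymptotically stable if and only if $s^*\leq0$, that is, $\cR(s)<1$ for all $s>0$.
\item\label{P3} $\zero$ is globally exponentially stable if and only if $s^*<0$. In this case every rate $\omega<-s^*$ is achieved, and no rate $\omega>-s^*$ is.
\item\label{P4} If $s^*>0$, some nonzero solution tends to $\zero$ as $t\to-\infty$, and so $\zero$ is unstable. If moreover $\cR(0)\leq1$, this solution is homoclinic to $\zero$.
\end{enumerate}
\end{theorem}

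\begin{remark}\label{rem:monotone}
If $d\geq\min\{a,f\}$, then $(s+a)(s+f)/(s+d)$ is increasing, so $\cR$ is decreasing. Global asymptotic stability is then equivalent to $\cR(0)\leq1$.
\end{remark}

The proof occupies the rest of section \ref{sec:linear}. In the reduced variables,
\begin{equation}\label{eq:Slin}
\dot S=\ell_EE+\ell_MM+\ell_FF-dS,\qquad
\ell(s)=\ell_M+\Big(\ell_E+\ell_F\Big(1+\frac sa\Big)\Big)\Big(1+\frac sm\Big),
\end{equation}
where $\ell_E,\ell_M,\ell_F\geq0$ are not all zero. Let $P(s):=(s+a)(s+f)/B$, and let $s_0>0$ be defined by $P(s_0)=1$. On $(-\mu,s_0)$ we set
\[
Q(s):=\frac{P(s)}{1-P(s)},\qquad \Gamma(s):=Q(s)\ell(s)-d.
\]
The function $Q$ is positive, increasing and strictly convex, and $\ell$ is positive, nondecreasing and convex. Hence $\Gamma$ is strictly convex, $\Gamma'>0$, and $\Gamma(s)\to+\infty$ as $s\to s_0$. By \eqref{eq:R},
\begin{equation}\label{eq:sign}
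\text{$\Gamma(s)-s$ has the sign of $1-\cR(s)$ on $(-\mu,s_0)$, and $\cR<1$ on $[s_0,+\infty)$.}
\end{equation}

\subsubsection{A family of Lyapunov functions}

The next lemma attaches a Lyapunov function to each tangent line of $\Gamma$. Fix $s\in(-\mu,s_0)$, write $P$ and $Q$ for $P(s)$ and $Q(s)$, and let
\begin{gather*}
\xi:=g-s,\qquad \eta:=h-s,\qquad \sigma:=2s+a+f>0,\qquad \hat v:=1+\frac sm,\qquad b:=\frac1{B(1-P)^2},\\
\ell_1:=\ell_E+\ell_F\Big(1+\frac sa\Big),\qquad \ell_2:=\frac{\ell_F}a,\qquad
\Lambda:=\ell_M+\ell_Ev+\ell_Fvw=\ell_M+\ell_1v+\ell_2v\xi.
\end{gather*}
Then $\ell(s)=\ell_M+\ell_1\hat v$, $\ell'(s)=\ell_1/m+\ell_2\hat v$ and $Q'(s)=b\sigma$. So the nonnegative numbers
\[
\alpha_1:=b\sigma\ell_M,\qquad \alpha_2:=b\sigma\ell_1\hat v+Q\ell'(s)
\]
satisfy $\alpha_1+\alpha_2=\Gamma'(s)$. We define
\begin{gather}
L:=\alpha_1\log E+\alpha_2\log M-\log S+Z,\label{eq:L}\\
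Z:=\frac{Q\ell_2}m\eta+b\Big(\ell_M\xi+\ell_1\Big(v\xi+\frac{\sigma\eta}m+\frac{\eta^2}{2m}\Big)+\frac{\ell_2}2v\xi^2\Big).\label{eq:Z}
\end{gather}

\begin{lemma}\label{lem:L}
At every time $t>0$ at which $E<1$ and $h\geq-a$,
\begin{equation}\label{eq:dotL}
\dot L\leq s\Gamma'(s)-\Gamma(s)-b\Lambda r-D,
\end{equation}
where $D:=\Lambda(p-P)^2+b\ell_1\sigma\eta^2/m+b\ell_2(s+f)v\xi^2\geq0$. At every regular record time,
\begin{equation}\label{eq:Lrecord}
\big|L-(\Gamma'(s)-1)\log E\big|\leq C.
\end{equation}
\end{lemma}

\begin{proof}
Since $0\leq w\leq z$ and $M/S=p/(1-p)$, \eqref{eq:Slin} gives $\dot S/S\geq\Lambda p/(1-p)-d$, with $\Lambda\geq0$. Moreover
\[
\frac p{1-p}=Q+\frac{p-P}{(1-P)^2}+\frac{(p-P)^2}{(1-P)^2(1-p)}\geq Q+bB(p-P)+(p-P)^2.
\]
By \eqref{eq:g}, $B(p-P)=A+r$ with $A:=\dot\xi+\sigma\xi+\xi^2$. Thus
\begin{equation}\label{eq:dotS}
\frac{\dot S}S\geq Q\Lambda-d+b(\ell_MA+\ell_1vA+\ell_2v\xi A)+b\Lambda r+\Lambda(p-P)^2.
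\end{equation}
We have $v=\hat v+\eta/m$ and $\dot v=\dot\eta/m=v(\xi-\eta)$, so that $v\xi=\dot\eta/m+v\eta$. From these relations,
\begin{align*}
\Lambda&=\ell(s)+\ell'(s)\eta+\frac{\ell_2}m\dot\eta+\frac{\ell_2}m\eta^2,\\
vA&=\ddt(v\xi)+(\sigma+\eta)v\xi
=\ddt\Big(v\xi+\frac{\sigma\eta}m+\frac{\eta^2}{2m}\Big)+\sigma\hat v\eta+\Big(v+\frac\sigma m\Big)\eta^2,\\
v\xi A&=\frac12\ddt(v\xi^2)+v\xi^2\Big(s+f+\frac{g+a}2+\frac{h+a}2\Big).
\end{align*}
We insert these identities in \eqref{eq:dotS}, use $g,h\geq-a$, and drop some nonnegative terms. This gives
\[
\frac{\dot S}S\geq\Gamma(s)+\alpha_1\xi+\alpha_2\eta+\dot Z+b\Lambda r+D,
\]
which is \eqref{eq:dotL}.

Let $t$ be a regular record time. By Lemmas \ref{lem:regular} and \ref{lem:record}, at this time $|Z|\leq C$, $cE\leq M\leq CE$ and $S\leq CE$. On $[t-1,t]$ we have $S\leq e^dS(t)\leq CE(t)$ and $E,M\geq cE(t)$, hence $p\geq c$. Therefore $F\geq cE(t)$ on $[t-1/2,t]$. Since one of $\ell_E,\ell_M,\ell_F$ is positive, \eqref{eq:Slin} gives $S(t)\geq cE(t)$. This proves \eqref{eq:Lrecord}.
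\end{proof}

For $s=0$, the logistic term $r$ can be turned into a dissipation. Let
\[
\Delta:=\big(p-P(0)\big)^2+E.
\]

\begin{lemma}\label{lem:W}
Let $s=0$. There is a smooth function $Y$ of $(E,M)\in(0,1)^2$ such that $0\leq Y\leq CM$ at regular times, and such that $W:=L+Y$ satisfies
\begin{equation}\label{eq:dotW}
\dot W\leq-\Gamma(0)-c\Delta
\end{equation}
at every regular time at which $h\geq-a$.
\end{lemma}

\begin{proof}
Let $\chi(y):=\int_0^y\frac{y'}{1-y'}\,dy'$ and
\[
Y:=ab\Big(-\ell_M\log(1-E)+\ell_1\frac{\chi(E)}M+\ell_1\int_0^M\frac{\chi(y)}{y^2}\,dy\Big).
\]
The bound on $Y$ follows from $E\leq CM$ and from $\chi(y)\leq Cy^2$ on $[0,\vartheta]$. We have
\[
\dot Y=ab\Big((\ell_M+\ell_1v)\frac{\dot E}{1-E}-\ell_1\frac{(\chi(E)-\chi(M))\dot M}{M^2}\Big).
\]
Here $(\chi(E)-\chi(M))\dot M\geq0$, since $\dot M$ has the sign of $E-M$. Next, $\dot E$ has the sign of $w-1$. For fixed $v$, the quantity $w\Lambda$ is increasing in $w\geq0$ and equals $\ell_M+\ell_1v$ at $w=1$. Hence
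\[
\dot Y\leq ab\,w\Lambda\frac{\dot E}{1-E}=b\Lambda(r-BpE).
\]
Distinguishing $p\geq P(0)/2$ from $p<P(0)/2$, we see that $(p-P(0))^2+bBpE\geq c\Delta$. So \eqref{eq:dotL} yields
\[
\dot W\leq-\Gamma(0)-c\big(\Lambda\Delta+\ell_1h^2+\ell_2vg^2\big).
\]
As $\Delta\leq2$, it remains to check that $\Lambda+\ell_1h^2+\ell_2vg^2\geq c$. This is clear if $\ell_M>0$, so let $\ell_M=0$ and $\ell_1>0$. If $v\leq1/2$, then $|h|\geq m/2$. If $v>1/2$, and $\ell_E>0$ or $w\geq1/2$, then $\Lambda\geq c$. In the remaining case $\ell_2>0$ and $vg^2\geq a^2/8$.
\end{proof}

\subsubsection{Global attractivity}

Let us prove \ref{P1}. A state with $E=M=y\in(0,1)$ is an equilibrium, for suitable $F$ and $S$, if and only if
\[
\cR_0(1-y)=1+\frac1d\Big(\ell_E+\ell_M+\frac{\ell_F}{1-y}\Big).
\]
If $\cR(0)>1$, the left side is the larger one at $y=0$ and the smaller one near $y=1$. So there is a positive equilibrium, and $\zero$ is not a global attractor.

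Assume that $\cR(0)\leq1$, that is, $\Gamma(0)\geq0$. Take $\vartheta\in(E^*,1)$ and consider any solution. All large times are regular. If $h<-a$ for all large times, then $M\to0$ and $E\leq CM\to0$. Otherwise, by \eqref{eq:hinv}, inequality \eqref{eq:dotW} holds for all large times. Since $S$ and $Z$ are bounded and $M\geq cE$, we have $W\geq\Gamma'(0)\log E-C$. If $W\to-\infty$, this gives $E\to0$. If not, \eqref{eq:dotW} shows that $E$ is integrable, and again $E\to0$ because $E$ is Lipschitz. In all cases $x\to\zero$, which proves \ref{P1}.

\subsubsection{Exponential stability}

Let $0<\omega<-s^*$. By \eqref{eq:sign}, $G(s):=\Gamma(s)-s$ is positive on $[-\omega,s_0)$. At the point $s_1$ where it attains its minimum on this interval, $G'(s_1)\geq0$ and $(s_1+\omega)G'(s_1)=0$. By strict convexity, for $s$ slightly larger than $s_1$,
\[
\kappa:=\Gamma'(s)-1>0,\qquad \varepsilon:=G(s)-(s+\omega)\kappa>0.
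\]
We use Lemma \ref{lem:L} with this $s$, for which $s\Gamma'(s)-\Gamma(s)=-\omega\kappa-\varepsilon$. At regular times $|b\Lambda r|\leq CE$, with the same $C$ for all $\vartheta\leq1/2$. We fix $\vartheta\leq1/2$ with $C\vartheta\leq\varepsilon$.

Let $t_0\leq t$ be record times, with $\norm x\leq\vartheta$ on $[0,t]$. All times in $[t_0,t]$ are regular, and $h\geq-a$ there by Lemma \ref{lem:record} and \eqref{eq:hinv}. Hence $L(t)\leq L(t_0)-\omega\kappa(t-t_0)$. With \eqref{eq:Lrecord}, this is \eqref{eq:records}. So \eqref{eq:exp} holds for small initial data. By \ref{P1} and the next lemma, it holds for all initial data.

\begin{lemma}\label{lem:global}
Consider a continuous feedback law for which \eqref{eq:Shyp} holds and $\zero$ is a global attractor, and let $0<\omega<\mu$. If \eqref{eq:exp} holds for $\norm{x(0)}\leq\delta$, for some $\delta>0$, then it holds for all $x(0)$, with another constant.
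\end{lemma}

\begin{proof}
For each $R>0$ there is a $T$ such that every solution with $\norm{x(0)}\leq R$ reaches the ball of radius $\delta$ before time $T$. Otherwise, \eqref{eq:absorb} and Ascoli's theorem (with a weak-$*$ limit for $p$) would give a solution with $\norm x\geq\delta$ for all times. Since $\norm{x(t)}\leq e^{Ct}\norm{x(0)}$, estimate \eqref{eq:exp} follows for $\norm{x(0)}\leq R$, with a constant depending on $R$.

If $\norm{x(0)}>1$, define $t_1$ by $e^{-\omega t_1}\norm{x(0)}=1$. With the constant $C$ of \eqref{eq:absorb}, we have $\norm{x(t)}\leq2Ce^{-\omega t}\norm{x(0)}$ on $[0,t_1]$. From time $t_1$ on, we apply the previous estimate with $R=2C$.
\end{proof}

\subsubsection{Stability in the critical case}

Let $s^*=0$. Then $\Gamma(0)=0$ and $\Gamma'(0)\geq1$, by \eqref{eq:sign}. By \ref{P1}, $\zero$ is a global attractor, and we now prove that it is stable. We take $s=0$, $\omega=0$ and $\vartheta=1/2$. If $t_0\leq t$ are record times and $\norm x\leq1/2$ on $[0,t]$, then \eqref{eq:Lrecord} and Lemma \ref{lem:W} give
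\begin{equation}\label{eq:critical}
(\Gamma'(0)-1)\log\frac{E(t)}{E(t_0)}+c\int_{t_0}^t\Delta\leq C.
\end{equation}
If $\Gamma'(0)>1$, stability follows from Lemma \ref{lem:record}.

Assume that $\Gamma'(0)=1$. From \eqref{eq:zv}, \eqref{eq:g}, $g\geq-a$ and $|r|\leq CE$,
\begin{gather*}
\frac12\ddt g^2=-(a+f+g)g^2+g\big(B(p-P(0))-r\big)\leq-\frac f2g^2+C\Delta,\\
\ddt(v-\log v)=\frac{h(g-h)}m\leq\frac{g^2-h^2}{2m}.
\end{gather*}
Since $c\leq v(t_0)\leq C$ and $v-\log v\geq1$, inequality \eqref{eq:critical} improves to
\begin{equation}\label{eq:L2}
\int_{t_0}^t(\Delta+g^2+h^2)\leq C.
\end{equation}

Suppose that $\zero$ is unstable. By \eqref{eq:duhamel}, there are a small $\varepsilon>0$ and solutions $x_n$ with $x_n(0)\to\zero$, such that $E_n$ reaches $\varepsilon$ at a first time $t_n$ and $\norm{x_n}\leq1/2$ on $[0,t_n]$. For large $n$, $t_n$ is a record time. Let $t_n^0$ be the first record time of $x_n$. Since $E_n(t_n^0)\to0$ and $g\leq C$, we have $t_n-t_n^0\to+\infty$.

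A subsequence of $x_n(t_n+\cdot)$ converges locally uniformly to a solution on $(-\infty,0]$ with $E(0)=\varepsilon$. This solution inherits the bounds of Lemma \ref{lem:regular}, so $E$ and $M$, and then $F$ and $S$, are positive. Along it $W$ is nonincreasing and, by \eqref{eq:L2}, $\Delta+g^2+h^2$ is integrable on $(-\infty,0]$. The derivatives of $E$, $g$ and $h$ are bounded, and so is
\[
\dot p=p(1-p)(h+d)-p^2(\ell_M+\ell_Ev+\ell_Fvz).
\]
Hence $E$, $g$, $h$ and $p-P(0)$ tend to $0$ as $t\to-\infty$.

Because $\alpha_1+\alpha_2=1$,
\[
W=\alpha_1\log v+\log\frac p{1-p}+Z+Y.
\]
So $W\to\log Q(0)$ as $t\to-\infty$, and therefore $W\leq\log Q(0)$ on $(-\infty,0]$. On the other hand, by \eqref{eq:Z} and Taylor's formula, as $t\to-\infty$,
\[
W-\log Q(0)=c_1g+c_2h+c_3\big(p-P(0)\big)+O(\Delta+g^2+h^2),
\]
with $c_1,c_2\geq0$ and $c_3>0$. The remainder is integrable. The integrals $\int_t^0g=\log(E(0)/E(t))$ and $\int_t^0h=\log(M(0)/M(t))$ tend to $+\infty$, and by \eqref{eq:g} so does
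\[
B\int_t^0\big(p-P(0)\big)=(a+f)\int_t^0g+O(1).
\]
Thus $\int_t^0(W-\log Q(0))\to+\infty$, which contradicts $W\leq\log Q(0)$. So $\zero$ is stable.

\subsubsection{Instability and optimality of the rate}

Assume that $s^*>-\mu$, and let $s=s^*$. In the coordinates $(E,M/E,F/E,S/E)$, the closed-loop vector field extends smoothly across $E=0$ near the point
\[
X^*:=\Big(0,\ \frac1{\hat v},\ 1+\frac sa,\ \frac{\ell(s)}{(s+d)\hat v}\Big).
\]
Since $\cR(s)=1$, the logarithmic derivatives of $E$, $M$, $F$ and $S$ are all equal to $s$ at $X^*$. So $X^*$ is an equilibrium, and the first row of the Jacobian matrix at $X^*$ is $(s,0,0,0)$.

Let $s^*>0$. The linear form $E$ is a left eigenvector for the eigenvalue $s^*$. It vanishes on the other generalized eigenspaces, so it is not identically zero on the unstable subspace. By the unstable manifold theorem, which does not require hyperbolicity \cite{Kelley}, there is a manifold tangent to this subspace at $X^*$ whose points tend to $X^*$ as $t\to-\infty$. It contains points with $E>0$ arbitrarily close to $X^*$. They give positive solutions which tend to $\zero$ as $t\to-\infty$. With \ref{P1}, this proves \ref{P4}, and it completes the proof of \ref{P2}.

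Finally, assume that \eqref{eq:exp} holds with some $\omega>0$. Small positive solutions satisfy $\dot E\geq-aE$, $\dot M\geq-mM$, $\dot F\geq-fF$ and $\dot S\geq-dS$, so $\omega\leq\mu$. If $s^*>-\mu$, the solution starting from $X^*+(\varepsilon,0,0,0)$ has $\norm{x(0)}\leq C\varepsilon$, and $E(t)/\varepsilon\to e^{s^*t}$ for each $t$ as $\varepsilon\to0^+$. In both cases $\omega\leq-s^*$. This completes the proof of \ref{P3} and of Theorem \ref{th:linear}.\qed

\subsection{Feedback laws using the total number of males}\label{sec:total}

For $u=k(M+M_s)$ with $0<k<\delta_s$,
\begin{equation}\label{eq:Rk}
\cR(s)=\frac{B(s+\delta_s-k)}{(s+a)(s+f)(s+\delta_s-(1-\gamma_s)k)}.
\end{equation}
Conjecture 3.1 of \cite{AAC} asserts that $\cR(0)<1$ implies global asymptotic stability. The parameter values of \cite[Table 1]{AAC}, with rates per day, are
\begin{equation}\label{eq:values}
\begin{gathered}
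\beta_E=10,\quad \nu_E=0.05,\quad \nu=0.49,\quad \gamma_s=1,\\
\delta_E=0.03,\quad \delta_F=0.04,\quad \delta_M=0.1,\quad \delta_s=0.12.
\end{gathered}
\end{equation}

\begin{corollary}\label{cor:total}
Let $u=k(M+M_s)$ with $0<k<\delta_s$. If $\cR(0)\leq1$, then $\zero$ is a global attractor. However, for the values \eqref{eq:values}, $\zero$ is unstable for every such $k$. In particular, Conjecture 3.1 of \cite{AAC} is false.
\end{corollary}

\begin{proof}
For the values \eqref{eq:values}, $\cR(0)<1$ when $k$ is close to $\delta_s$, whereas for every $k$
\[
\cR(0.04)\geq\frac{0.245\times0.04}{0.12\times0.08\times0.16}>6.
\]
It remains to apply \ref{P1} and \ref{P4}.
\end{proof}

The next theorem shows that nonlinear laws, even discontinuous ones, do no better.

\begin{theorem}\label{th:total}
The following statements are equivalent.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Some feedback law of the form $u=\phi(M+M_s)$ makes $\zero$ asymptotically stable.
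\item For every $s>0$, $(s+a)(s+f)(s+\gamma_s\delta_s)>Bs$.
\item For all $k<\delta_s$ close enough to $\delta_s$, the law $u=k(M+M_s)$ makes $\zero$ globally exponentially stable.
\end{enumerate}
They all fail for the values \eqref{eq:values}.
\end{theorem}

\begin{proof}
The last claim follows by taking $s=0.04$ in (ii), and (iii) clearly implies (i). Let $l:=\gamma_s\delta_s$. As $k\to\delta_s$, the function \eqref{eq:Rk} converges uniformly on $[0,+\infty)$ to $Bs/((s+a)(s+f)(s+l))$. Under (ii), the maximum of this limit is less than $1$. So (ii) implies (iii), by \ref{P3}.

Assume now that (ii) fails and that $\zero$ is an attractor for $u=\phi(M+M_s)$. We show that $\zero$ is unstable. We first work in the original variables. Let $\phi_-(y)\leq\phi_+(y)$ be the essential lower and upper limits of $\phi$ at $y$. For Filippov solutions the release rate ranges over $[\phi_-(y),\phi_+(y)]$, where $y=M+M_s$. Suppose that $\phi_+(y)\geq\delta_sy$ for some $y>0$. If $\phi_-(y)\leq\delta_sy$, then $(0,0,0,y)$ is an equilibrium. If not, $\dot M_s>0$ near this point of the invariant $M_s$-axis, and the solutions starting there satisfy $M_s\geq y$ forever. Since $\zero$ is an attractor, we conclude that $\phi_+(y)<\delta_sy$ for all small $y>0$. Hence $\dot M_s\leq\delta_sM$ near $\zero$.

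In the reduced variables this reads $\dot S\leq lM$. So $j:=lM/S$ satisfies, near $\zero$,
\begin{equation}\label{eq:j}
\frac{dj}{dt}\geq j(h-j),\qquad p=\frac j{j+l}.
\end{equation}
Let $\Phi(y):=(y+a)(y+f)-By/(y+l)$. Since (ii) fails, $\Phi$ has a largest zero $s>0$, and $\Phi'(s)\geq0$. Hence there is $C_3>0$ such that $\Phi(y)\leq C_3(s-y)^2$ on $[s/2,s]$, and such that $|r|\leq C_3E$ when $g\in[s/2,s]$ and $E\leq1/2$. Fix $C_4>2(C_3+1)/s$ and let $\theta:=s-C_4E$. We work in a neighborhood of $\zero$ in which \eqref{eq:j} holds, $E\leq1/2$, $\theta\geq s/2$ and $C_3C_4^2E\leq1$.

We claim that the inequalities $g,h,j>\theta$ are preserved in this neighborhood. Consider a first time at which one of them fails. At this time $-\dot\theta=C_4gE>(C_3+1)E$. If $g=\theta$, then \eqref{eq:g} and $j\geq\theta$ give $\dot g\geq-\Phi(\theta)-r\geq-(C_3+1)E$. If $h=\theta$, then $\dot h=mv(g-h)\geq0$. If $j=\theta$, then $j(h-j)\geq0$. In each case, the difference which vanishes has its derivative bounded below by a continuous function which is positive at that time. So this difference was negative just before, a contradiction.

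There are arbitrarily small positive states with $g,h,j>s$: choose $F/E$, $E/M$ and $M/S$ large, and then $E$ small. From such a state, $\dot E\geq sE/2$ until the solution leaves the neighborhood. So $\zero$ is unstable, and (i) implies (ii).
\end{proof}

\subsection{Feedback laws using the number of wild males}\label{sec:wild}

\subsubsection{Proportional releases}

For $u=\lambda M$, the conjecture of \cite{AAC} asserts global asymptotic stability for all $\lambda>\lambda^*$. It holds if and only if the number $\rho$ of \eqref{eq:constants} is at least $1$.

\begin{corollary}\label{cor:lambda}
Let $u=\lambda M$. Then $\zero$ is a global attractor if and only if $\lambda\geq\lambda^*$. If $\rho\geq1$, it is globally asymptotically stable for $\lambda\geq\lambda^*$ and globally exponentially stable for $\lambda>\lambda^*$. If $\rho<1$, it is unstable for all $\lambda$ close enough to $\lambda^*$.
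\end{corollary}

\begin{proof}
Here $\Gamma(s)=\gamma_s\lambda Q(s)-\delta_s$, which increases with $\lambda$. For $\lambda=\lambda^*$ we have $\Gamma(0)=0$ and $\Gamma'(0)=\delta_sQ'(0)/Q(0)=\rho$. The result follows from the strict convexity of $\Gamma$, \eqref{eq:sign} and Theorem \ref{th:linear}.
\end{proof}

\subsubsection{Arbitrary continuous laws}

The next theorem requires no monotonicity, smoothness or growth condition on the law.

\begin{theorem}\label{th:wild}
Let $u=\phi(M)$, where $\phi:[0,+\infty)\to[0,+\infty)$ is continuous and $\phi(0)=0$. The following statements are equivalent.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\zero$ is the only equilibrium of the closed-loop system.
\item $\phi(M)>\lambda^*M(1-M/M^*)$ for every $M\in(0,M^*]$.
\item $\zero$ is a global attractor.
\end{enumerate}
If $\rho>1$, they are also equivalent to the global asymptotic stability of $\zero$. Moreover, under (ii), $(E,M,F)$ tends to zero for every locally bounded control such that $u(t)\geq\phi(M(t))$.
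\end{theorem}

In the reduced variables, a positive equilibrium satisfies $S=\Pi(M)$, where
\[
\Pi(M):=M\big(\cR_0(1-M)-1\big).
\]
The proof rests on the following inequality, which does not involve the control. Let $\tau:=1/a+1/f$ and $\tau':=\tau+m/(af)$.

\begin{lemma}\label{lem:V}
Let $\vartheta<E^*$. On every interval of regular times on which $S>0$,
\[
\frac{\Pi(M)}S-1\geq\dot V,\qquad\text{with}\quad V=\Big(\frac\rho{\delta_s}-\tau'M\Big)\log E+V_0,
\]
where $V_0$ is a $\mathcal C^1$ function of time, bounded by a constant which depends only on the parameters and on $\vartheta$.
\end{lemma}

\begin{proof}
We write $X\succeq X'$ if $X-X'\geq\dot V_0$ for some such function $V_0$. If $\chi$ is continuous and integrable on $(0,\vartheta]$, then $\chi(E)\dot E\succeq0$ and $\chi(M)\dot M\succeq0$. If $\chi$ is also nondecreasing, then, since $\dot M=m(E-M)$,
\begin{equation}\label{eq:rule}
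\chi(E)\dot M\geq\chi(M)\dot M\succeq0.
\end{equation}

Let $p_M:=1/(\cR_0(1-M))<1$, $X_1:=p/p_M$ and $X_2:=(1-p_M)/(1-p)$. Then $\Pi(M)/S=X_1X_2$. Both $X_1-1$ and $X_2-1$ have the sign of $p-p_M$, so that
\begin{equation}\label{eq:split}
\frac{\Pi(M)}S-1\geq(X_1-1)+(X_2-1)\geq(X_1-1)+\log X_2.
\end{equation}

\emph{The first term.} Let $\zeta:=\log(E/(1-E))$ and $J:=-\ddt(M\log E)$. We have $\dot\zeta=g/(1-E)=g+\dot E/(1-E)\succeq g$ and, by \eqref{eq:rule},
\[
-M\dot\zeta=-\ddt(M\zeta)+\zeta\dot M\succeq J.
\]
Moreover $z=1/(1-E)+\dot\zeta/a$ and $gz\geq\dot\zeta$. So \eqref{eq:zv} gives $\cR_0p\geq1/(1-E)+\tau\dot\zeta+\dot z/f$. Multiplying by $1-M$, we get
\[
X_1-1\geq\frac{\dot M}{m(1-E)}+\tau(1-M)\dot\zeta+\frac1f(1-M)\dot z.
\]
Since $z$ is bounded and $E\dot\zeta=\dot E/(1-E)\succeq0$,
\[
(1-M)\dot z\succeq z\dot M=\frac{\dot M}{1-E}+\frac ma(E-M)\dot\zeta\succeq\frac maJ.
\]
Using \eqref{eq:rule} once more, we obtain
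\begin{equation}\label{eq:X1}
X_1-1\succeq\tau g+\tau'J.
\end{equation}

\emph{The second term.} The function $\Xi(y):=-\log(1-y/F^*)$ is increasing and convex on $(-\infty,F^*)$, and $\Xi(0)=0$. Let $\tilde E:=E/(1-E)$ and $\tilde M:=M/(1-M)$. Since $\vartheta<E^*$, the quantities $F$, $\tilde E$ and $\tilde M$ stay in a fixed compact subset of $[0,F^*)$. We have
\[
\log X_2=\big[\Xi(\cR_0p-1)-\Xi(F)\big]+\big[\Xi(F)-\Xi(\tilde E)\big]+\big[\Xi(\tilde E)-\Xi(\tilde M)\big].
\]
By the convexity of $\Xi$ and of $\Xi_1(y):=\Xi(y/(1-y))$,
\[
\Xi(F)-\Xi(\tilde E)\geq\frac{\Xi'(\tilde E)\dot E}{a(1-E)}\succeq0,\qquad
\Xi(\tilde E)-\Xi(\tilde M)\geq\frac{\Xi_1'(M)\dot M}m\succeq0.
\]
By \eqref{eq:red}, $\cR_0p-1-F=g/a+\dot F/(fE)$. Hence
\begin{align*}
\Xi(\cR_0p-1)-\Xi(F)&\geq\Xi'(F)\Big(\frac ga+\frac{\dot F}{fE}\Big)
=\frac1f\ddt\frac{\Xi(F)}E+\Big(\frac{\Xi'(F)}a+\frac{\Xi(F)}{fE}\Big)g\\
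&\succeq\Big(\frac{\Xi'(\tilde E)}a+\frac{\Xi(\tilde E)}{fE}\Big)g.
\end{align*}
In the last step we used that $0\leq\Xi(F)/E\leq Cz\leq C$ and that $g$ has the sign of $F-\tilde E$. The last parenthesis is a function of $E$ of the form $\tau/F^*+O(E)$. Therefore
\begin{equation}\label{eq:X2}
\log X_2\succeq\frac\tau{F^*}\,g.
\end{equation}
Since $\tau(1+1/F^*)=\rho/\delta_s$, the lemma follows from \eqref{eq:split}, \eqref{eq:X1} and \eqref{eq:X2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wild}]
In the reduced variables the closed loop reads $\dot S=\delta_s(\psi(M)-S)$, and (ii) means that $\psi>\Pi$ on $(0,E^*]$. The nonzero equilibria correspond to the zeros of $\psi-\Pi$ in $(0,E^*]$. Since $\psi(E^*)\geq0=\Pi(E^*)$, (i) and (ii) are equivalent. Clearly (iii) implies (i).

Assume (ii), and consider a solution for a control $u\geq\phi(M)$. Let $\psi_1(y):=\min\{\psi(y),\cR_0y\}$, so that $\psi_1>\Pi$ on $(0,E^*]$. Define $\Sigma$ by
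\[
\dot\Sigma=\delta_s(\psi_1(M)-\Sigma),\qquad\Sigma(0)=0.
\]
Then $\Sigma\leq S$, and section \ref{sec:apriori} applies to $(E,M,F,\Sigma)$ with $d=\delta_s$.

\emph{Step 1: $\overline E<E^*$.} Choose $\vartheta\in(E^*,1)$ such that $\psi>0$ on $(0,\vartheta]$. If $t$ is large and $E(t)\geq E^*/2$, then $c\leq M\leq\vartheta$ on $[t-1,t]$, by Lemma \ref{lem:regular}. Hence $S(t)\geq c$ and $p(t)\leq1-c$. So $\overline{pE}<E^*$. By \eqref{eq:limsup}, $\overline F<F^*$ and $\overline E<E^*$.

\emph{Step 2: convergence.} Now take $\vartheta\in(\overline E,E^*)$. Large times are regular, and at these times $\Sigma>0$ and $\Pi(M)>0$. By Lemma \ref{lem:V} and $\Sigma\leq S$, the function $\mathcal W:=\delta_sV-\log\Sigma$ satisfies
\begin{equation}\label{eq:calW}
\dot{\mathcal W}\leq-\delta_s\frac{\psi_1(M)-\Pi(M)}\Sigma\leq0.
\end{equation}
Since $\Sigma$ is bounded, $\mathcal W\geq\rho\log E-C$. If $\mathcal W\to-\infty$, then $E\to0$. If not, the uniformly continuous function $\psi_1(M)-\Pi(M)$ is integrable in time, so it tends to $0$. Then $M\to0$ and $E\leq CM\to0$. In both cases $(E,M,F)$ tends to zero, which is the last claim of the theorem. If $u=\phi(M)$, then also $S\to0$, and (iii) holds.

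\emph{Step 3: stability.} Let $\rho>1$ and $u=\phi(M)$. We apply Lemma \ref{lem:record} to $(E,M,F,\Sigma)$, with $\omega=0$ and $\vartheta=E^*/2$. On $[0,\vartheta]$ we have $\psi_1(y)\geq\Pi(y)\geq cy$. So, by Lemmas \ref{lem:regular} and \ref{lem:record}, $cE\leq\Sigma\leq CE$ and $M\leq CE$ at regular record times. At these times $|\mathcal W-(\rho-1)\log E|\leq C$. Since \eqref{eq:calW} holds on every interval of regular times, we get \eqref{eq:records}. Hence, for small initial data, $E$, $M$ and $F$ stay below $C\norm{x(0)}$. Finally $S\leq\max\{S(0),\sup_t\psi(M(t))\}$, which is small because $\psi$ is continuous and $\psi(0)=0$.
\end{proof}

\subsubsection{Bounded releases}

\begin{corollary}\label{cor:sat}
Let $u=\min\{\lambda M,U\}$ with $\lambda,U>0$, and let $s^*$ be the exponent \eqref{eq:sstar} of the linear law $\lambda M$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\zero$ is globally asymptotically stable if and only if $s^*\leq0$ and $U>U^*$. When $\rho\geq1$, this means $\lambda\geq\lambda^*$ and $U>U^*$.
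\item If $s^*<0$ and $U>U^*$, then $\zero$ is globally exponentially stable with every rate $\omega<-s^*$. Moreover $-s^*\to\min\{a,f,m,\delta_s\}$ as $\lambda\to+\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (ii) of Theorem \ref{th:wild} holds if and only if $\lambda\geq\lambda^*$ and $U>U^*$, and $s^*\leq0$ implies $\lambda\geq\lambda^*$. Near $\zero$ the law is linear. The stability claims thus follow from Theorems \ref{th:linear} and \ref{th:wild} and Lemma \ref{lem:global}. Finally, for each $\varepsilon>0$, $\cR\to0$ uniformly on $[-\mu+\varepsilon,+\infty)$ as $\lambda\to+\infty$.
\end{proof}

\begin{remark}
Neither limit can be improved by any nonnegative control. The rate cannot exceed $\min\{a,f,m,\delta_s\}$, by the differential inequalities used at the end of section \ref{sec:linear}. For the amplitude, start from the persistence equilibrium and let $u\leq U^*$. In the reduced variables, with $y=E^*/2$, we have $S\leq\Pi(y)$ for all times. The set $\{E\geq y,\ M\geq y,\ F\geq y/(1-y)\}$ is then positively invariant for \eqref{eq:red}, so the population persists.
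\end{remark}

\begin{remark}
Theorem \ref{th:total} concerns laws without memory. As Bliman observed \cite{Bliman}, $M_s$ can be reconstructed from past releases. Let $\dot y=u-\delta_sy$ with $y(0)=0$, and let $u=\min\{\lambda(M+M_s-y),U\}$ with $\lambda\geq\lambda^*$ and $U>U^*$. Then $y\leq M_s$, so $u\geq\min\{\lambda M,U\}$. By Theorem \ref{th:wild}, this bounded law, which measures only $M+M_s$, eliminates the wild population.
\end{remark}

\section{Comparison of the feedback laws}\label{sec:comparison}

We evaluate our formulas for the values \eqref{eq:values} and $K=22200\text{ ha}^{-1}$, as in \cite{AAC}. They give $\cR_0\approx76.6$, $\lambda^*\approx9.07$, $\rho\approx4.56$ and $U^*\approx1.27\times10^4$ males per hectare and per day. The gains in Table \ref{tab} are those simulated in \cite{AAC}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|l|}
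\hline
Feedback law & $\cR(0)$ & $s^*$ (day$^{-1}$) & Extinction equilibrium\\
\hline
$0.119\,(M+M_s)$ & $0.64$ & $+0.37$ & global attractor, unstable\\
\hline
$22M$ & $0.42$ & $-0.021$ & globally exponentially stable\\
\hline
$\min\{22M,\ 1.3\times10^4\}$ & $0.42$ & $-0.021$ & globally exponentially stable\\
\hline
\end{tabular}
\caption{Three feedback laws. In the last row, $\cR(0)$ and $s^*$ refer to the linear part.}\label{tab}
\end{table}

The first row explains why the simulations in \cite{AAC} converge although the conjecture is false. Every population dies out in the end. Yet an arbitrarily small one, for instance after a reintroduction, can first double about every two days and reach a size which does not depend on how small it was.

The second law releases about $1.2\times10^5$ males per hectare and per day at the persistence equilibrium. The third has the same asymptotic decay rate with a peak release more than nine times smaller. The constant in \eqref{eq:exp} does depend on $U$, so the transient may be long when $U$ is close to $U^*$.

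Theorem \ref{th:linear} also gives the exact range of gains for the laws of \cite{Alin}. Consider for instance $u=\alpha(1-\nu)\nu_EE+(\delta_s-\delta_M)(M+M_s)$, with $\alpha\geq0$ and $\delta_s>\delta_M$. Stability is proved there for $\alpha>(\cR_0-1)/\gamma_s$, and it is noted that the positive equilibrium already disappears for
\[
\alpha\geq\frac{\cR_0-1}{\gamma_s}-\frac{\delta_s-\delta_M}{\delta_M}.
\]
By Remark \ref{rem:monotone}, when $\delta_M\geq\delta_F$ this weaker condition is necessary and sufficient for global asymptotic stability.

\section{Conclusion}

We have treated three classes of feedback laws.
\begin{itemize}[itemsep=0pt]
\item[1)] For linear laws, the offspring number $\cR(0)$ decides whether the population is eliminated. Stability and the decay rate are decided by the exponent $s^*$.
\item[2)] A function of the total number of males can be stabilizing only if a linear one is, and none is for the usual parameter values.
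\item[3)] A continuous function of the number of wild males eliminates the population exactly when it leaves no positive equilibrium. If $\rho>1$, it is then globally stabilizing.
\end{itemize}
When $\rho\leq1$, which requires sterile males to outlive females, we have characterized stability in the third class only for linear and saturated linear laws. It would also be useful to know whether conditions of the same kind hold for impulsive releases, seasonal parameters and spatial models.

\end{document}
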